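\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\specflow}{sf}
\DeclareMathOperator{\inj}{inj}

\title{The index of Wilson Dirac operators\\ on arbitrary lattices in curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
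\maketitle

\begin{abstract}
We show that the index of a Dirac operator on any closed Riemannian manifold is given by the $\eta$ invariant of a nearest-neighbor Wilson Dirac operator with a negative mass $-M$. The lattice is any finite set which comes within distance $a$ of every point; no periodicity, separation or shape regularity is assumed. The equality holds when $a$ is less than a tenth of the injectivity radius and $Ca\kappa\le M\le 1/(Ca)$, where $\kappa$ bounds the curvatures and $C$ depends on the dimension alone. Both ends of this range are optimal up to the value of $C$. The equality comes from an identity of $K$-theory classes. We also obtain the $KO$-valued and Atiyah--Patodi--Singer indices, and an exponentially local overlap Dirac operator, on these lattices.
\end{abstract}

\section{Introduction}

The Wilson Dirac operator $D_W$ of lattice gauge theory \cite{Wilson} is a finite matrix, and yet it retains the index of the continuum Dirac operator $D$. Aoki, Fukaya, Furuta, Matsuo, Onogi and Yamaguchi \cite{AFFMOY} explained this by $K$-theory. They proved that the two massive families $\gamma(D+m)$ and $\gamma(D_W+m)$ define the same $K^1$ class, so that
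\begin{equation}\label{eq:intro}
\Ind D=-\tfrac12\,\eta\big(\gamma(D_W-M)\big).
\end{equation}
Their theorem concerns cubic lattices in a flat torus, and its proof by compactness gives no bound on the lattice spacing. In this work, we prove it for every closed Riemannian manifold and every sufficiently dense finite set of sites, in a range of masses which is optimal up to a dimensional constant.

First, we attach a Wilson Dirac operator to a finite subset of the manifold. Two sites are linked when their Voronoi cells share a face, and the weights are the volumes of the cells and the areas of the faces. These weights go back to the random lattice theory of Christ, Friedberg and Lee \cite{CFL}. Operators of this form on simplicial approximations of curved manifolds were proposed, and tested numerically on the two-sphere, by Brower et al.\ \cite{Brower}. On a cubic lattice the definition gives exactly the usual operator.

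Next we compare this operator with $D$. On an irregular lattice it need not approximate $D$ pointwise, even on smooth sections, and the almost commuting shift operators used in \cite{AFFMOY} do not exist. We prove instead that the two sesquilinear forms agree up to $O(a)$ in the $L^2_1$ norms. The geometric input is a trace inequality for Voronoi cells in which each face is weighted by the length of its link. Its constant does not depend on the shape of the cell.

Then we combine this weak comparison with the positivity of the Wilson term. This transfers the elliptic estimate of $D$ to the lattice. A duality argument gives a gap for the lattice-continuum combined operator introduced in \cite{AFFMOY}, and \eqref{eq:intro} follows. No compactness argument is used. The constants are therefore independent of the volume, of the rank of the bundle, and of the derivatives of the curvature.

Let us compare this with earlier work. On flat tori, \eqref{eq:intro} was also obtained by Adams \cite{Adams} from the index density, by Yamashita \cite{Yamashita} from an index theorem for integral affine manifolds, and by Kubota \cite{Kubota} from almost flat bundles. The theorem of \cite{AFFMOY} was extended in \cite{APSlattice} to the Atiyah--Patodi--Singer (APS) index of domains in a flat torus, and the case of a general curved manifold was left there as a question. Theorem~\ref{thm:APS} answers it.

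The closest result is that of Furuta and Matsuo \cite{FM}. On any closed Riemannian manifold they recover the index from a \emph{mesoscopic} Wilson Dirac operator of sufficiently short range, which is an integral operator on the infinite-dimensional $L^2$ space. They also announce a sequel in which the integrals are replaced by sufficiently fine Riemann sums. In that approach the range of the operator and the resolution of the sampling are separate scales. Our theorem treats the nearest-neighbor operator with no intermediate scale, and it determines the order of the allowed masses.

Several tools are borrowed. The discrete $L^2_1$ norm is that of the finite volume method \cite{EGH}, and the use of a dual problem is modeled on the Aubin--Nitsche--Schatz argument for finite elements \cite{Schatz}. The extension of lattice fields by parallel transport over cells appears in \cite{BIKL,FM}.

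The paper is arranged as follows. Sec.~\ref{sec:K} recalls what we need about the $K^1$ group. We state the main theorem in Sec.~\ref{sec:main} and prove it in Sec.~\ref{sec:proof}, leaving three geometric propositions to Appendix~\ref{app:proofs}. Sec.~\ref{sec:optimal} shows that the mass range is optimal. The overlap and domain-wall operators are treated in Sec.~\ref{sec:overlap}, and Sec.~\ref{sec:summary} is a summary. Appendix~\ref{app:general} covers symmetries, and gauge fields which are given only on the lattice.

\section{The $K^1$ group and spectral flow}\label{sec:K}

Fix $M>0$ and put $I=[-M,M]$. By a \emph{path} we mean a family $h(s)=h_0+b(s)$, $s\in I$, on a Hilbert space of finite or infinite dimension. Here $h_0$ is self-adjoint with compact resolvent, and $b(s)$ is bounded, self-adjoint and norm continuous. If $h(\pm M)$ are invertible, the path defines a class $[h]\in K^1(I,\partial I)$.

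We use the following standard facts; see \cite[Sec.~2]{AFFMOY} and \cite{BLP}. The class is additive under direct sums, and $[-h]=-[h]$. It vanishes if every $h(s)$ is invertible, and it is invariant under homotopies of $b$ which keep the ends invertible. The spectral flow is an isomorphism $\specflow:K^1(I,\partial I)\to\Z$. In finite dimensions,
\begin{equation}\label{eq:sfeta}
\specflow[h]=\tfrac12\big[\eta(h(M))-\eta(h(-M))\big],\qquad \eta(h):=\trace\sgn h .
\end{equation}
The next lemma is the criterion of \cite{AFFMOY}, with a semicircle as the contour.

\begin{lemma}\label{lem:criterion}
Let $h,h'$ be paths on $\HH,\HH'$ and let $f:\HH\to\HH'$ be bounded. Suppose that
\[
\begin{pmatrix}-h(s)&tf^*\\ tf&h'(s)\end{pmatrix},\qquad t=\sqrt{M^2-s^2},
\]
is invertible for every $s\in I$. Then $h$ and $h'$ have invertible ends and $[h]=[h']$.
\end{lemma}
\begin{proof}
The off-diagonal part vanishes at $s=\pm M$. Scaling it to zero is a homotopy with fixed ends from an invertible path to $(-h)\oplus h'$.
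\end{proof}

\section{Dirac operators on arbitrary lattices and the main theorem}\label{sec:main}

Throughout, $C$ denotes a positive constant which depends only on the dimension $n$ and may change from line to line. Linear maps are measured in the operator norm.

\subsection{Data in continuum theory}

We fix the following data.
\begin{itemize}
\item $X$: a closed Riemannian manifold of dimension $n$, with distance $d$ and injectivity radius $\inj X$.
\item $E\to X$: a Hermitian vector bundle with a self-adjoint grading $\gamma$, $\gamma^2=\id$.
\item $c:TX\to{\rm End}\,E$: a Clifford multiplication with $c(v)^*=c(v)$, $c(v)^2=|v|^2$ and $\{\gamma,c(v)\}=0$. In particular $\trace\gamma=0$ on each fiber.
\item $\nabla$: a metric connection on $E$ with $\nabla c=0$ and $\nabla\gamma=0$.
\item $\kappa>0$: a number such that the curvatures satisfy $|R^{TX}(v,v')|\le\kappa$ and $|R^E(v,v')|\le\kappa$ for all unit vectors $v,v'$.
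\end{itemize}
For $d(p,q)<\inj X$, let $P(p,q)$ be the parallel transport from $q$ to $p$ along the shortest geodesic, on $E$ or on $TX$.

The Dirac operator $D=\sum_i c(e_i)\nabla_{e_i}$ is skew-adjoint on $\HH=L^2(E)$, with domain $L^2_1(E)$. We write $\|\cdot\|$ for the $L^2$ norm and put $\|\phi\|_1^2:=\|\nabla\phi\|^2+\kappa\|\phi\|^2$. The formula $-D^2=\nabla^*\nabla-\sum_{i<j}c(e_i)c(e_j)R^E(e_i,e_j)$ gives
\begin{equation}\label{eq:elliptic}
\|\phi\|_1\le C\big(\|D\phi\|+\sqrt\kappa\,\|\phi\|\big).
\end{equation}

Put $H(m):=\gamma(D+m)$, so that $H(m)^2=-D^2+m^2$. This path is invertible on $(\Ker D)^\perp$ and equals $m\gamma$ on $\Ker D$. Hence
\begin{equation}\label{eq:sfind}
\specflow[H]=\trace\gamma|_{\Ker D}=:\Ind D .
\end{equation}

\subsection{Wilson Dirac operator on a finite set}

\begin{definition}
Let $0<10a<\inj X$. An \emph{$a$-lattice} is a finite set $\Lambda\subset X$ such that $d(p,\Lambda)\le a$ for all $p\in X$.
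\end{definition}

Sites may be arbitrarily close to one another, and a site may have arbitrarily many neighbors. An $a$-lattice determines the following data.
\begin{itemize}
\item The Voronoi cell $V_x=\{p\in X: d(p,x)=d(p,\Lambda)\}$ of $x\in\Lambda$, and its volume $\omega_x>0$.
\item For $x\ne y$, the face $F_{xy}=V_x\cap V_y$ and its $(n-1)$-dimensional area $A_{xy}$. We call $\{x,y\}$ a \emph{link} if $A_{xy}>0$.
\item The distance $d_{xy}=d(x,y)$, which is at most $2a$ for a link, and the unit vector $e_{xy}\in T_xX$ pointing along the link from $x$ to $y$.
\end{itemize}
The standard link variables are $U_{xy}=P(x,y)$. More generally, we allow any isometries $U_{xy}:E_y\to E_x$ which commute with $\gamma$ and satisfy
\begin{equation}\label{eq:links}
U_{yx}=U_{xy}^{-1},\qquad c(e_{xy})U_{xy}=-U_{xy}c(e_{yx}),\qquad |U_{xy}-P(x,y)|\le\kappa a\,d_{xy}.
\end{equation}
Let $\HH_\Lambda=\bigoplus_{x\in\Lambda}E_x$ with $\langle u,v\rangle=\sum_x\omega_x(u(x),v(x))$, and put $\delta_{xy}u:=U_{xy}u(y)-u(x)$. Below, $\sum_y$ runs over the sites linked to $x$, and $\sum_{\{x,y\}}$ counts each link once, with either orientation.

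\begin{definition}
The Wilson Dirac operator with coefficient $w>0$ is $D_W:=D_\Lambda+W$, where $W:=w\Delta$ and
\[
D_\Lambda u(x):=\frac1{2\omega_x}\sum_yA_{xy}\,c(e_{xy})U_{xy}u(y),\qquad
\Delta u(x):=-\frac1{\omega_x}\sum_y\frac{A_{xy}}{d_{xy}}\,\delta_{xy}u .
\]
We put $H_W(m):=\gamma(D_W+m)$.
\end{definition}

Collecting the two terms belonging to each link and using \eqref{eq:links}, we find
\begin{align}
\langle D_\Lambda u,v\rangle&=\frac12\sum_{\{x,y\}}A_{xy}\Big[\big(c(e_{xy})\delta_{xy}u,v(x)\big)-\big(c(e_{xy})u(x),\delta_{xy}v\big)\Big],\label{eq:Dform}\\
\langle\Delta u,v\rangle&=\sum_{\{x,y\}}\frac{A_{xy}}{d_{xy}}(\delta_{xy}u,\delta_{xy}v).\label{eq:Wform}
\end{align}
Thus $D_\Lambda$ is skew-adjoint and anticommutes with $\gamma$, while $W$ is semi-positive and commutes with $\gamma$. So $H_W(m)$ is self-adjoint. On the lattice we write
\[
\|\nabla u\|^2:=\langle\Delta u,u\rangle,\qquad \|u\|_1^2:=\|\nabla u\|^2+\kappa\|u\|^2 .
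\]

\begin{lemma}\label{lem:trivial}
If $W+m$ is positive definite or negative definite, then $H_W(m)$ is invertible and $\eta(H_W(m))=0$. This applies to every $m>0$.
\end{lemma}
\begin{proof}
Let $\pm$ be the sign of $W+m$. For $0\le\tau\le1$ the operator $\tau(D_W+m)\pm(1-\tau)$ has a definite Hermitian part, so it is invertible. Hence $\eta(H_W(m))=\eta(\pm\gamma)=0$.
\end{proof}

\subsection{Main theorem}

The lattice enters our estimates only through the length
\[
\ell:=w+\frac{a^2}{w}.
\]
We have $\ell\ge2a$, with equality for $w=a$. Define an isometry $f:\HH_\Lambda\to\HH$, commuting with $\gamma$, by
\[
(fu)(p):=P(p,x)u(x)\qquad(p\in V_x).
\]
The cells overlap in null sets (Lemma~\ref{lem:cells}), so this is well defined.

\begin{theorem}\label{thm:gap}
There is $\varepsilon_n>0$, depending only on $n$, with the following property. Let $\Lambda$ be any $a$-lattice, and let $w,M>0$ satisfy
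\begin{equation}\label{eq:window}
\ell\Big(M+\frac\kappa M\Big)\le\varepsilon_n .
\end{equation}
Then for all real $m,t$ with $m^2+t^2=M^2$, the operator
\[
H_{\rm com}(m,t):=\begin{pmatrix}-H_W(m)&tf^*\\ tf&H(m)\end{pmatrix}
\]
on $\HH_\Lambda\oplus\HH$ has no spectrum in $[-M/2,M/2]$.
\end{theorem}

By Lemmas~\ref{lem:criterion} and \ref{lem:trivial}, together with \eqref{eq:sfeta} and \eqref{eq:sfind}, this implies our main result.

\begin{theorem}[Index on an arbitrary lattice]\label{thm:index}
Under the assumptions of Theorem~\ref{thm:gap}, the operators $H_W(\pm M)$ have no eigenvalue in $[-M/2,M/2]$, the equality $[H_W]=[H]$ holds in $K^1(I,\partial I)$, and
\[
\Ind D=-\frac12\,\eta\big(\gamma(D_W-M)\big).
\]
In particular, for $w=a$ and $C_n=4/\varepsilon_n$, these statements hold whenever
\[
C_n\,a\kappa\le M\le\frac1{C_n\,a}.
\]
\end{theorem}

\begin{remark}\label{rem:cubic}
For the cubic lattice of spacing $b$ in a flat torus we have $\omega_x=b^n$, $A_{xy}=b^{n-1}$, $d_{xy}=b$, and we can take $a=\sqrt n\,b/2$. With $w=b/2$, our $D_W$ is the operator of \cite{AFFMOY} and $\ell=(n+1)b/2$. The generalized link variables used there agree with $P$ to first order along the diagonal, so they satisfy \eqref{eq:links} with some $\kappa$ independent of $b$. Thus Theorem~\ref{thm:index} contains \cite[Theorem 3.7]{AFFMOY} and the resulting $\eta$ formula.
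\end{remark}

\begin{remark}
For fixed $M$, condition \eqref{eq:window} eventually holds along any sequence with $w\to0$ and $a^2/w\to0$. For example, let $\Lambda$ consist of the first $N$ terms of a sequence of independent uniform random points, and let $w=a$ be its covering radius. Then almost surely the index is correct for all large $N$.
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Key properties of the lattice and of the map $f$}\label{sec:key}

There is $0<\varepsilon_n'\le1$, depending only on $n$, such that the next three propositions hold for every $a$-lattice with $a\sqrt\kappa\le\varepsilon_n'$. They do not involve $w$. Their proofs are in Appendix~\ref{app:proofs}.

\begin{proposition}[Bound on the weights]\label{prop:weights}
For every $x\in\Lambda$ we have $\sum_yA_{xy}d_{xy}\le C\omega_x$.
\end{proposition}

\begin{proposition}[Sampling map]\label{prop:g}
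There is a linear map $g:L^2_1(E)\to\HH_\Lambda$ such that
\[
\|g\phi\|_1\le C\|\phi\|_1,\qquad \|\phi-fg\phi\|\le Ca\|\phi\|_1 .
\]
\end{proposition}

\begin{proposition}[Weak comparison of $D_\Lambda$ and $D$]\label{prop:weak}
For all $u\in\HH_\Lambda$ and $\phi\in L^2_1(E)$,
\[
\big|\langle D_\Lambda u,g\phi\rangle+\langle fu,D\phi\rangle\big|\le Ca\,\|u\|_1\|\phi\|_1 .
\]
\end{proposition}

Since $ff^*$ is the orthogonal projection onto the image of $f$, Proposition~\ref{prop:g} also gives
\begin{equation}\label{eq:proj}
\|\phi-ff^*\phi\|\le Ca\|\phi\|_1 .
\end{equation}
In the rest of this section we assume $\ell\sqrt\kappa\le\varepsilon_n'$. This follows from \eqref{eq:window} once we choose $\varepsilon_n\le\varepsilon_n'$, because $M+\kappa/M\ge2\sqrt\kappa$.

\subsection{A priori estimate on an arbitrary lattice}

The following extends \cite[Theorem 4.7]{AFFMOY}. We prove it by comparing $u$ with the solution of a continuum equation.

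\begin{theorem}\label{thm:apriori}
For all $u\in\HH_\Lambda$,
\[
\|u\|_1\le C\Big(1+\frac aw\Big)\big(\|D_Wu\|+\sqrt\kappa\,\|u\|\big).
\]
\end{theorem}
\begin{proof}
Put $\mu=\sqrt\kappa$, $h=(D_W+\mu)u$ and $\psi=(D+\mu)^{-1}fh$. As $D$ is skew-adjoint, $\|D\psi\|^2+\kappa\|\psi\|^2=\|h\|^2$. Hence $\|\psi\|_1\le C\|h\|$ by \eqref{eq:elliptic}.

Let $v=u-g\psi$. From $\langle v,h\rangle=\langle fv,(D+\mu)\psi\rangle$ and $D_\Lambda^*=-D_\Lambda$, we obtain
\[
\langle v,(D_W+\mu)v\rangle=\big[\langle fv,D\psi\rangle+\langle D_\Lambda v,g\psi\rangle\big]-w\langle v,\Delta g\psi\rangle+\mu\langle fv,\psi-fg\psi\rangle .
\]
The real part of the left-hand side is $w\|\nabla v\|^2+\mu\|v\|^2$. This is at least $w\|v\|_1^2$, since $w\mu\le1$. By Propositions~\ref{prop:g} and \ref{prop:weak}, the right-hand side has modulus at most $C(a+w)\|v\|_1\|\psi\|_1$. Therefore $\|v\|_1\le C(1+a/w)\|h\|$. Adding $\|g\psi\|_1\le C\|h\|$ completes the proof.
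\end{proof}

\subsection{The map $f$ almost intertwines the two operators}

\begin{lemma}\label{lem:intertwine}
For all $m\in\R$, $u\in\HH_\Lambda$ and $\phi\in L^2_1(E)$,
\[
\big|\langle fH_W(m)u,\phi\rangle-\langle fu,H(m)\phi\rangle\big|\le C\ell\,\big(\|D_Wu\|+\sqrt\kappa\,\|u\|\big)\|\phi\|_1 .
\]
\end{lemma}
\begin{proof}
The mass terms cancel because $f$ commutes with $\gamma$. With $\psi=\gamma\phi$, what remains is
\[
\langle fD_Wu,\psi\rangle+\langle fu,D\psi\rangle
=\langle fD_Wu,\psi-fg\psi\rangle+\big[\langle D_\Lambda u,g\psi\rangle+\langle fu,D\psi\rangle\big]+w\langle\Delta u,g\psi\rangle .
\]
By Propositions~\ref{prop:g} and \ref{prop:weak}, its modulus is at most $C\big(a\|D_Wu\|+(a+w)\|u\|_1\big)\|\phi\|_1$. Now apply Theorem~\ref{thm:apriori} and the inequality $(a+w)^2/w\le2\ell$.
\end{proof}

\subsection{The gap of the combined operator}\label{sec:gapproof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
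The self-adjoint operator $H_{\rm com}(m,t)$ has compact resolvent. Suppose that it has an eigenvalue $\lambda$ with $|\lambda|\le M/2$, and let $(u,\psi)$ be a unit eigenvector:
\begin{equation}\label{eq:eigen}
-H_W(m)u+tf^*\psi=\lambda u,\qquad tfu+H(m)\psi=\lambda\psi .
\end{equation}
The first equation gives $\|D_Wu\|\le3M$.

On $\HH\oplus\HH$ consider
\[
\mathbf H=\begin{pmatrix}-H(m)&t\\ t&H(m)\end{pmatrix},\qquad \mathbf H^2=-D^2+M^2 .
\]
Put $\xi=(fu,\psi)$ and $\Phi=(\phi,\phi')=\mathbf H^{-1}\xi$. Then $\|D\Phi\|^2+M^2\|\Phi\|^2=\|\xi\|^2=1$, so
\[
\|\Phi\|\le1/M,\qquad \|\phi\|_1\le C(1+\sqrt\kappa/M).
\]
Apply $f$ to the first equation of \eqref{eq:eigen} and pair it with $\phi$. Pair the second with $\phi'$. Subtracting both from $1=\langle\xi,\mathbf H\Phi\rangle$ gives
\begin{equation}\label{eq:duality}
1-\lambda\langle\xi,\Phi\rangle=\big[\langle fH_W(m)u,\phi\rangle-\langle fu,H(m)\phi\rangle\big]+t\langle\psi,\phi-ff^*\phi\rangle .
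\end{equation}
The left-hand side has modulus at least $1/2$. Lemma~\ref{lem:intertwine} and \eqref{eq:proj} therefore yield
\[
\frac12\le C\ell\,(M+\sqrt\kappa)\Big(1+\frac{\sqrt\kappa}M\Big)\le2C\ell\Big(M+\frac\kappa M\Big)\le2C\varepsilon_n .
\]
This is a contradiction if $\varepsilon_n<1/(4C)$.
\end{proof}

The same lemma shows that there are no doublers. For Euclidean cubic lattices, norm resolvent convergence was proved in \cite{CGJ,Nakamura}.

\begin{corollary}\label{cor:resolvent}
If $\ell\sqrt\kappa\le\varepsilon_n'$, then for every $\mu\ge\sqrt\kappa$,
\[
\big\|f(H_W(0)-i\mu)^{-1}f^*-(H(0)-i\mu)^{-1}\big\|\le C\ell .
\]
\end{corollary}
\begin{proof}
Call the two resolvents $R_W$ and $R$. For $\alpha,\beta\in\HH$, apply Lemma~\ref{lem:intertwine} to $u=R_Wf^*\alpha$ and $\phi=R^*\beta$. Since $\|D_Wu\|+\sqrt\kappa\|u\|\le2\|\alpha\|$ and $\|\phi\|_1\le C\|\beta\|$, we get $\|Rff^*-fR_Wf^*\|\le C\ell$. By \eqref{eq:proj}, $\|R(\id-ff^*)\|=\|(\id-ff^*)R^*\|\le Ca$.
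\end{proof}

\section{Optimality of the mass range}\label{sec:optimal}

Let $n=2k$ and $X=\R^n/\Z^n$. Take $E=\Sigma\otimes L$, where $\Sigma$ is the spinor module and $L$ is a line bundle with curvature $-i\kappa\sum_jdx_{2j-1}\wedge dx_{2j}$. Here $\kappa=2\pi q$ with $q$ a positive integer. We use $U_{xy}=P(x,y)$.

The eigenvalues of $-D^2$ are the Landau levels $\kappa\sum_{j=1}^k(2n_j+1+s_j)$, where $n_j\ge0$ are integers and the signs $s_j=\pm1$ label a basis of $\Sigma$. So the nonzero eigenvalues are at least $2\kappa$, the kernel lies in a single chirality, and $|\Ind D|=q^k\neq0$.

\begin{proposition}\label{prop:optimal}
There is $c_n>0$ such that, for these data and $a\sqrt\kappa\le c_n$, the operator $H_W(-M)$ is invertible with $\eta(H_W(-M))=0$ in each of the following cases.
\begin{enumerate}
\item $\Lambda$ is any $a$-lattice and $M\le c_nw\kappa$.
\item $\Lambda$ is a cubic lattice with covering radius $a$, and $M>n^2w/a^2$.
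\end{enumerate}
\end{proposition}
\begin{proof}
In the second case $\Delta\le4n/b^2=n^2/a^2$, with $b$ as in Remark~\ref{rem:cubic}. Thus $W-M$ is negative definite and Lemma~\ref{lem:trivial} applies.

For the first case, by the same lemma it suffices to prove $\Delta\ge\kappa/C$. The cells are Euclidean polytopes, so $\sum_yA_{xy}e_{xy}=0$. We may therefore replace $U_{xy}u(y)$ by $\delta_{xy}u$ in the definition of $D_\Lambda$. The Cauchy--Schwarz inequality and Proposition~\ref{prop:weights} then give $\|D_\Lambda u\|\le C\|\nabla u\|$.

Since $\Delta$ acts trivially on the factor $\Sigma$, it is enough to consider $u$ whose chirality is opposite to that of $\Ker D$. Then $fu=D\phi$ for some $\phi$ with $2\kappa\|\phi\|^2\le\|u\|^2$, and so $\|\phi\|_1\le C\|u\|$. By Propositions~\ref{prop:g} and \ref{prop:weak},
\[
\|u\|^2=\langle fu,D\phi\rangle\le\|D_\Lambda u\|\,\|g\phi\|+Ca\|u\|_1\|\phi\|_1\le C\big(\kappa^{-1/2}\|\nabla u\|+a\sqrt\kappa\,\|u\|\big)\|u\| .
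\]
For small $c_n$ the last term is absorbed, which leaves $\kappa\|u\|^2\le C\|\nabla u\|^2$.
\end{proof}

For $w=a$, the index formula thus fails for $M\le c_na\kappa$ on every lattice, and for $M>n^2/a$ on the cubic lattice. Neither end of the range in Theorem~\ref{thm:index} can be improved by more than a factor depending on $n$.

\section{Relation to the overlap and domain-wall Dirac operators}\label{sec:overlap}

\subsection{The overlap Dirac operator}

Assume \eqref{eq:window}. Following Neuberger \cite{Neuberger}, put
\[
\epsilon:=\sgn H_W(-M),\qquad D_{\rm ov}:=M(\id+\gamma\epsilon).
\]
From $\gamma^2=\epsilon^2=\id$ we get the Ginsparg--Wilson relation \cite{GW}, $\{\gamma,D_{\rm ov}\}=M^{-1}D_{\rm ov}\gamma D_{\rm ov}$. On cubic lattices the locality of $D_{\rm ov}$ was established in \cite{HJL}. We write $1_{\Lambda'}$ for the projection onto fields supported in $\Lambda'\subset\Lambda$.

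\begin{theorem}\label{thm:overlap}
Under \eqref{eq:window}, we have $\trace\gamma|_{\Ker D_{\rm ov}}=\Ind D$. Moreover, for nonempty $\Lambda_1,\Lambda_2\subset\Lambda$,
\[
\|1_{\Lambda_1}D_{\rm ov}1_{\Lambda_2}\|\le CM\exp\big(-M\,d(\Lambda_1,\Lambda_2)/C\big).
\]
\end{theorem}

For $w=a$ and $M=1/(C_na)$, the decay length is $O(a)$.

\begin{proof}
The operator $(\gamma-\epsilon)/2$ anticommutes with $\gamma+\epsilon$, and it equals $\gamma$ on $\Ker(\gamma+\epsilon)=\Ker D_{\rm ov}$. Its trace, which is $-\frac12\eta(H_W(-M))$, is therefore $\trace\gamma|_{\Ker D_{\rm ov}}$. Theorem~\ref{thm:index} gives the first claim.

For the second we use the method of Combes and Thomas \cite{CT} with quadratic forms, since $\|D_W\|$ has no uniform bound. For $\lambda\in\R$ put
\[
R_\lambda=(H_W(-M)-i\lambda)^{-1},\qquad \mu=M+|\lambda|,\qquad K=(W+\mu)^{1/2}.
\]
The gap gives $\|R_\lambda\|\le C/\mu$. For $u=R_\lambda h$ we have
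\[
\|Ku\|^2=(\mu+M)\|u\|^2+{\rm Re}\langle\gamma h,u\rangle .
\]
Hence $\|KR_\lambda\|\le C\mu^{-1/2}$, and by taking adjoints $\|R_\lambda K\|\le C\mu^{-1/2}$. The same identity with $Kh$ in place of $h$ now gives $\|KR_\lambda K\|\le C$.

Let $\theta(x)=\alpha\,d(x,\Lambda_2)$ with $0<\alpha\le M$, and let $Z=e^\theta D_We^{-\theta}-D_W$. On a link, $\tau=\theta(x)-\theta(y)$ satisfies $|\tau|\le\alpha d_{xy}\le1$. By Proposition~\ref{prop:weights}, $D_\Lambda$ contributes at most $C\alpha\|u\|\|v\|$ to $|\langle Zu,v\rangle|$. The contribution of $W$ is
\[
-w\sum_{\{x,y\}}\frac{A_{xy}}{d_{xy}}\Big[(e^\tau-1)(\delta_{xy}u,v(x))+(e^{-\tau}-1)(u(x),\delta_{xy}v)+(2\cosh\tau-2)(u(x),v(x))\Big].
\]
Using Proposition~\ref{prop:weights} again and $wM\le1$, we obtain
\[
|\langle Zu,v\rangle|\le C\alpha\big(\|u\|\|v\|+w\|\nabla u\|\|v\|+w\|u\|\|\nabla v\|\big)\le\frac{C\alpha}{\sqrt{M\mu}}\|Ku\|\|Kv\| .
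\]
Take $\alpha/M$ to be a small constant depending on $n$. The Neumann series for $Ke^\theta R_\lambda e^{-\theta}K$ then converges and gives
\[
\|e^\theta R_\lambda e^{-\theta}-R_\lambda\|\le\mu^{-1}\|K(e^\theta R_\lambda e^{-\theta}-R_\lambda)K\|\le CM^{1/2}\mu^{-3/2}.
\]
Since $\epsilon=\pi^{-1}\lim_{T\to\infty}\int_{-T}^TR_\lambda\,d\lambda$, it follows that $\|e^\theta\epsilon e^{-\theta}\|\le C$. This implies the claim.
\end{proof}

\subsection{The domain-wall Dirac operator and the APS index}

Let $X_+\subset X$ be a compact domain with smooth boundary $Y$. For $s\in I$, let $m_s$ be the function equal to $s$ on $X_+$ and to $M$ elsewhere. We define $H(m_s)$ and $H_W(m_s)$ as before, restricting $m_s$ to $\Lambda$ in the second case. The domain-wall operator is $H(m_{-M})$.

\begin{theorem}\label{thm:APS}
Suppose that $H(m_{-M})$ is invertible. There is $\ell_0>0$, depending only on the continuum data, $X_+$ and $M$, such that for every $a$-lattice and every $w$ with $\ell\le\ell_0$, the operator $H_W(m_{-M})$ is invertible and
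\[
\specflow\big[s\mapsto H(m_s)\big]=-\frac12\,\eta\big(H_W(m_{-M})\big).
\]
\end{theorem}
\begin{proof}
Here $C'$ denotes constants with the same dependence as $\ell_0$. We take $\ell_0\sqrt\kappa\le\varepsilon_n'$ and repeat Sec.~\ref{sec:gapproof} with $m=m_s$, $t=\sqrt{M^2-s^2}$ and $\lambda=0$.

The operator $\mathbf H$ satisfies $\mathbf H^2=H(m_s)^2+t^2$. It is invertible for $t>0$, and also at $s=\pm M$. As $I$ is compact, $\|\Phi\|\le C'$. Since $\|H(m_s)\phi\|\le1$, we get $\|\phi\|_1\le C'$ from \eqref{eq:elliptic}.

The identity \eqref{eq:duality} still holds, but the mass terms no longer cancel. They leave the term $\langle\gamma fu,(\tilde m_s-m_s)\phi\rangle$, where $\tilde m_s=m_s(x)$ on $V_x$. The function $\tilde m_s-m_s$ is bounded by $2M$ and vanishes at distance more than $a$ from $Y$. For small $a$, the trace theorem on the hypersurfaces parallel to $Y$ gives
\[
\int_{d(p,Y)\le a}|\phi|^2\le C'a\|\phi\|_1^2 .
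\]
Thus \eqref{eq:duality} yields $1\le C'(\ell+\sqrt a)$, which is false for small $\ell$. So the combined operator is invertible for all $s$. Lemmas~\ref{lem:criterion} and \ref{lem:trivial} and \eqref{eq:sfeta} finish the proof.
\end{proof}

We recall the following continuum theorem of \cite{FFMOYY}, in the spectral flow form of \cite[Sec.~4]{APSlattice}. Let $X$ be oriented and even-dimensional, let the data be of product form near $Y$, and let the boundary Dirac operator be invertible. Then for all sufficiently large $M$, the operator $H(m_{-M})$ is invertible and the above spectral flow is the APS index of $X_+$. The signs are those for which the case $X_+=X$ is \eqref{eq:sfind}. For such $M$, Theorem~\ref{thm:APS} gives
\[
\Ind_{\rm APS}(D|_{X_+})=-\frac12\,\eta\big(\gamma(D_W+m_{-M})\big)
\]
on every lattice with $\ell\le\ell_0$. Theorem~\ref{thm:APS} itself needs no product structure, so it can equally be combined with the non-product continuum theorem of \cite{APSlattice}.

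\section{Summary and discussion}\label{sec:summary}

We have shown that the nearest-neighbor Wilson Dirac operator carries the $K$-theory class of the continuum Dirac operator on any closed Riemannian manifold. The only requirement on the sites is that they leave no large hole. When $w$ is comparable to $a$, the allowed masses run from order $a\kappa$ to order $1/a$, and both orders are optimal.

Some questions remain. We have not computed the best value of $\varepsilon_n$. Proposition~\ref{prop:optimal} shows that the lower end of \eqref{eq:window} has the right order for $w\ge a$, and the upper end for $w\le a$; we make no such claim in the opposite regimes. In Theorem~\ref{thm:APS} the threshold depends on $M$, so domain walls with a mass at the cutoff scale are not covered.

\appendix

\section{Generalizations: symmetries and lattice gauge fields}\label{app:general}

\subsection{$KO$ and equivariant versions}

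Theorem~\ref{thm:gap} holds for real $E$, by complexification. Suppose that $E$ is real and has mutually anticommuting parallel orthogonal endomorphisms $\epsilon_1,\dots,\epsilon_q$ of square $\id$ and $e_1,\dots,e_p$ of square $-\id$. Suppose that they anticommute with $\gamma$ and commute with $c(v)$ and with the link variables. They then anticommute with $H(m)$ and $H_W(m)$. So the two paths define classes in $KO^{p,q-1}(I,\partial I)\cong KO^{p-q}({\rm pt})$, in the notation of \cite[Appendix A]{AFFMOY}.

\begin{theorem}
Under \eqref{eq:window}, these two classes are equal. Likewise, if a finite group $\Gamma$ acts on $X$ and $E$ preserving the continuum data, $\Lambda$ and the link variables, then $[H_W]=[H]$ in $K^1_\Gamma(I,\partial I)$.
\end{theorem}
\begin{proof}
Each generator $e$ is parallel, so it commutes with $f$. Hence $(-e)\oplus e$ anticommutes with $H_{\rm com}(m,t)$ for all $m,t$, and the homotopy in Lemma~\ref{lem:criterion} respects the Clifford symmetry. In the second case $f$ is equivariant, and so is the homotopy.
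\end{proof}

The $\Gamma$-orbit of an $a$-lattice is again an $a$-lattice, so invariant lattices exist for every finite group of isometries. The first statement includes the $\alpha$ invariant of every closed spin manifold.

\subsection{Admissible lattice gauge fields}

Since the constants are uniform, the gauge field need not be given in the continuum. Let $E$ be complex. Suppose that for all $x,y\in\Lambda$ with $d_{xy}\le6a$ we are given $G_{xy}\in U(r)$, with $G_{xx}=\id$ and $G_{yx}=G_{xy}^{-1}$. We call $G$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
|G_{zx}G_{xy}-G_{zy}|\le\kappa a\,d_{xy}
\end{equation}
whenever the three matrices are defined. That such data determine a bundle is an idea from \cite{Luscher,PS}. We need a version with curvature bounds.

\begin{theorem}
There is $\varepsilon_n''>0$, depending only on $n$, such that the following holds if $\ell(M+\kappa/M)\le\varepsilon_n''$. For each admissible $G$ there are a Hermitian bundle $L\to X$, a metric connection on it with curvature at most $C\kappa$, and isometries $L_x\cong\C^r$ for $x\in\Lambda$, such that $|G_{xy}-P^L(x,y)|\le C\kappa a\,d_{xy}$ on every link. The Wilson Dirac operator $D_W^G$ with link variables $P(x,y)\otimes G_{xy}$ satisfies
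\[
-\tfrac12\,\eta\big(\gamma(D_W^G-M)\big)=\Ind D_{E\otimes L}.
\]
\end{theorem}
\begin{proof}
The last statement follows from the first by Theorem~\ref{thm:index}, with $C\kappa$ in place of $\kappa$. We construct $L$, noting that $\kappa a^2$ is as small as we wish.

Let $\Lambda_0$ be a maximal $a$-separated subset of $\Lambda$. Every point of $X$ lies within $2a$ of $\Lambda_0$. By the volume bounds following Lemma~\ref{lem:jacobi}, each point lies in at most $C$ of the balls $B(z,3a)$, $z\in\Lambda_0$. So there are smooth real functions $\chi_z$ supported in these balls with $\sum_z\chi_z^2=1$ and $|d\chi_z|\le C/a$.

Consider the Hermitian block matrix $Q=(\chi_z\chi_{z'}G_{zz'})_{z,z'\in\Lambda_0}$ on $X$. For $x\in\Lambda$, consider also the block column $\iota_x=(\chi_zG_{zx})_{z\in\Lambda_0}$ on $B(x,3a)$. We have $\iota_x^*\iota_x=\id$ and $\iota_x^*d\iota_x=0$. Hence $\Pi_x=\iota_x\iota_x^*$ is a projection with $|d\Pi_x|\le C/a$ and $\Pi_x\,d\Pi_x\wedge d\Pi_x=0$. By \eqref{eq:admissible},
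\[
|Q-\Pi_x|+a|d(Q-\Pi_x)|\le C\kappa a^2 .
\]
Let $\Pi$ be the spectral projection of $Q$ for the eigenvalues near $1$. The resolvent integral over $|\zeta-1|=1/2$ shows that $\Pi-\Pi_x$ obeys the same bound. Let $L$ be the image of $\Pi$, with the connection $\Pi\,d$. Its curvature $\Pi\,d\Pi\wedge d\Pi$ is then at most $C\kappa$.

The unitary frame $j_x=\Pi\iota_x(\iota_x^*\Pi\iota_x)^{-1/2}$ of $L$ satisfies $|j_x-\iota_x|+a|d(j_x-\iota_x)|\le C\kappa a^2$. Thus $|j_x^*dj_x|\le C\kappa a$, and on a link
\[
|P^L(x,y)j_x(y)-j_x(x)|\le C\kappa a\,d_{xy}.
\]
By \eqref{eq:admissible}, $|\iota_y(y)-\iota_x(y)G_{xy}|\le\kappa a\,d_{xy}$. The map $\iota\mapsto\Pi\iota(\iota^*\Pi\iota)^{-1/2}$ commutes with right multiplication by $U(r)$. It is uniformly Lipschitz near these columns, by the binomial series. Hence $|j_y(y)-j_x(y)G_{xy}|\le C\kappa a\,d_{xy}$. Identifying $L_x$ with $\C^r$ by $j_x(x)$ gives the required bound.
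\end{proof}

\section{Proof of the propositions in Sec.~\ref{sec:key}}\label{app:proofs}

We assume $10a<\inj X$ and $a\sqrt\kappa\le\varepsilon_n'$, with $\varepsilon_n'\le1$ small. In particular $\kappa a\le\sqrt\kappa$. Write $\log_p=\exp_p^{-1}$ and $\rho_x(p)=\frac12d(p,x)^2$, so that $\nabla\rho_x(p)=-\log_px$.

\subsection{Estimates in small balls}

\begin{lemma}\label{lem:jacobi}
If $d(p,q)\le10a$, then
\begin{gather}
|\nabla P(p,q)|\le C\kappa a,\label{eq:dP}\\
|d(\log_p)_q-P(p,q)|\le C\kappa a^2,\qquad |{\rm Hess}\,\rho_p(q)-\id|\le C\kappa a^2 .\label{eq:dlog}
\end{gather}
If $d(p,x)\le5a$ and $d(x,y)\le2a$, then
\begin{equation}\label{eq:triangle}
|P(p,y)-P(p,x)P(x,y)|\le C\kappa a\,d(x,y).
\end{equation}
In \eqref{eq:dP} and \eqref{eq:triangle}, $P$ acts on $E$ or on $TX$, and the derivative is in either variable.
\end{lemma}
\begin{proof}
Let $\sigma:[0,1]\to X$ be the geodesic from $p$ to $q$. For a unit vector $\xi\in T_qX$, let $J$ be the Jacobi field with $J(0)=0$ and $J(1)=\xi$. In a parallel frame, $|J''|\le100\kappa a^2|J|$, and $J(t)-t\xi$ vanishes at both ends. It follows that $|J|\le2$ and $|J'-\xi|\le C\kappa a^2$. Since $d(\log_p)_q\xi=J'(0)$ and ${\rm Hess}\,\rho_p(q)\xi=J'(1)$, we get \eqref{eq:dlog}.

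Up to sign, the derivative of $P(p,q)$ along $\xi$ is $\int_0^1P(p,\sigma(t))R(\dot\sigma,J)P(\sigma(t),q)\,dt$. This gives \eqref{eq:dP} in the variable $q$, and taking adjoints gives it in $p$. For \eqref{eq:triangle}, differentiate $P(p,z)P(z,y)$ as $z$ moves along the geodesic from $x$ to $y$. The second factor is parallel, and \eqref{eq:dP} applies to the first.
\end{proof}

By \eqref{eq:dlog}, normal coordinates on a ball of radius $r\le10a$ distort lengths of tangent vectors by at most a factor $2$. So the volume of the ball lies between $r^n/C$ and $Cr^n$, and the $L^2$ Poincar\'e inequality holds on it with constant $Cr$. Applied to components, the latter holds for vector-valued functions with the same constant.

\subsection{Proof of Proposition~\ref{prop:weights}}

The proposition is the case $\psi=1$ of \eqref{eq:trace} below.

\begin{lemma}\label{lem:cells}
Each $V_x$ is a Lipschitz domain whose boundary is the union of the faces $F_{xy}$. Distinct faces of $V_x$ meet in sets of zero area. The outer normal $\nu$ on $F_{xy}$ satisfies
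\begin{equation}\label{eq:normal}
|\nu(p)-P(p,x)e_{xy}|\le C\kappa a^2 .
\end{equation}
For every smooth function or section $\psi$ on $V_x$,
\begin{equation}\label{eq:trace}
\sum_yd_{xy}\int_{F_{xy}}|\psi|^2\le C\int_{V_x}\big(|\psi|^2+a^2|\nabla\psi|^2\big).
\end{equation}
\end{lemma}
\begin{proof}
Near a point $p\in V_x$, the cell is defined by the inequalities $\rho_x-\rho_y\le0$ for those $y$ with $p\in F_{xy}$. These functions are smooth near $p$, with gradients
\[
N_y=\log_py-\log_px\ne0 .
\]
Since $|\log_px|=|\log_py|$, we have
\begin{equation}\label{eq:radial}
(\nabla\rho_x,N_y)=\tfrac12|N_y|^2>0 .
\end{equation}
So all the constraints increase strictly in one common direction. Locally, $V_x$ is therefore the region below the minimum of finitely many smooth graphs. It is thus a Lipschitz domain with the stated boundary, and $\nu=N_y/|N_y|$ on $F_{xy}$.

If $p\in F_{xy}\cap F_{xz}$ with $y\ne z$, then $\log_px$, $\log_py$, $\log_pz$ are three distinct points of a sphere, so they are not collinear. Hence $N_y$ and $N_z$ are independent, and $F_{xy}\cap F_{xz}$ lies in a submanifold of codimension two.

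Integrating $d(\log_p)$ along the geodesic from $x$ to $y$ and using \eqref{eq:dlog} and \eqref{eq:triangle}, we obtain
\[
|N_y-d_{xy}P(p,x)e_{xy}|\le C\kappa a^2d_{xy}.
\]
The error is proportional to $d_{xy}$, however short the link is. This gives \eqref{eq:normal} and $|N_y|\ge d_{xy}/2$. By \eqref{eq:radial}, $(\nabla\rho_x,\nu)\ge d_{xy}/4$ on $F_{xy}$. Finally, apply the divergence theorem to $|\psi|^2\nabla\rho_x$ on $V_x$. There $|\nabla\rho_x|\le a$ and ${\rm div}\,\nabla\rho_x\le2n$, so \eqref{eq:trace} follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:g}}

We smooth $\phi$ at the scale $a$ and evaluate the result at the sites. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Put
\[
k(p,q)=\frac{\chi(d(p,q)/a)}{\int_X\chi(d(p,q')/a)\,dq'},\qquad S\phi(p)=\int_Xk(p,q)P(p,q)\phi(q)\,dq,\qquad g\phi=(S\phi)|_\Lambda .
\]
We have $k+a|\nabla_pk|\le Ca^{-n}$. Together with \eqref{eq:dP}, this gives for every section $\psi$
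\begin{equation}\label{eq:S}
|S\psi(p)|^2+a^2|\nabla S\psi(p)|^2\le Ca^{-n}\int_{B(p,a)}|\psi|^2 .
\end{equation}
For $o\in X$, define $T(o)\ge0$ by
\[
T(o)^2=a^{-n}\int_{B(o,5a)}\big(|\nabla\phi|^2+\kappa|\phi|^2\big).
\]
By Fubini's theorem, $\int_XT^2\le C\|\phi\|_1^2$.

Fix $o$. Let $\bar\phi\in E_o$ be the mean of $q\mapsto P(o,q)\phi(q)$ over $B(o,5a)$, and put $\phi_o(q)=P(q,o)\bar\phi$. Then $\sqrt\kappa|\bar\phi|\le CT(o)$. By \eqref{eq:dP} and the Poincar\'e inequality,
\begin{equation}\label{eq:poincare}
\int_{B(o,5a)}|\phi-\phi_o|^2\le Ca^{n+2}T(o)^2,\qquad |\nabla\phi_o|\le CT(o).
\end{equation}
For $p\in B(o,4a)$ we have
\[
S\phi_o(p)-\phi_o(p)=\int_Xk(p,q)\big[P(p,q)P(q,o)-P(p,o)\big]\bar\phi\,dq .
\]
The bracket is at most $C\kappa a^2$ by \eqref{eq:triangle}, and its derivative in $p$ is at most $C\kappa a$ by \eqref{eq:dP}. Combining this with \eqref{eq:poincare}, and with \eqref{eq:S} for $\psi=\phi-\phi_o$, we find
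\begin{equation}\label{eq:local}
a^{-1}|S\phi-\phi_o|+|\nabla S\phi|+\sqrt\kappa\,|S\phi|\le CT(o)\qquad\text{on }B(o,4a).
\end{equation}

If $o\in V_x$, every link at $x$ lies in $B(o,4a)$. Integrating along the link and using \eqref{eq:links} and \eqref{eq:local}, we get $|\delta_{xy}g\phi|\le Cd_{xy}T(o)$. By Proposition~\ref{prop:weights},
\[
\sum_y\frac{A_{xy}}{d_{xy}}|\delta_{xy}g\phi|^2+\kappa\omega_x|g\phi(x)|^2\le C\omega_x\inf_{V_x}T^2\le C\int_{V_x}T^2 .
\]
Summing over $x$ proves the first inequality.

If $p\in B(o,a)\cap V_x$, the geodesic from $p$ to $x$ lies in $B(o,4a)$, so $|fg\phi(p)-S\phi(p)|\le CaT(o)$. With \eqref{eq:poincare} and \eqref{eq:local}, this gives
\[
\int_{B(o,a)}|fg\phi-\phi|^2\le Ca^{n+2}T(o)^2 .
\]
Integrating over $o\in X$ and dividing by $a^n$ proves the second inequality. \qed

\subsection{Proof of Proposition~\ref{prop:weak}}

By density we may take $\phi$ smooth. Put $v=g\phi$, so that $\|v\|_1\le C\|\phi\|_1$. Near $V_x$ put
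\[
u_x(p)=P(p,x)u(x),\qquad v_x(p)=P(p,x)v(x),\qquad r_x=\phi-v_x .
\]
We call a term \emph{negligible} if its modulus is at most $Ca\|u\|_1\|\phi\|_1$.

Green's formula on $V_x$, applied to $u_x$ and $\phi-\frac12v_x$, reads
\[
\int_{V_x}(u_x,D\phi)=\int_{\partial V_x}\big(c(\nu)u_x,\phi-\tfrac12v_x\big)-\int_{V_x}\big(Du_x,\phi-\tfrac12v_x\big)+\frac12\int_{V_x}(u_x,Dv_x).
\]
By \eqref{eq:dP}, the last two terms summed over $x$ are bounded by $C\kappa a\|u\|(\|\phi\|+\|v\|)$. They are negligible.

On $F_{xy}$, let $\nu$ point out of $V_x$, and put $[u]=u_y-u_x$, $[v]=v_y-v_x$ and $r=\frac12(r_x+r_y)$. Then $\phi-\frac12v_x=r+\frac12v_y$ and $\phi-\frac12v_y=r+\frac12v_x$. Adding the two boundary terms on each face, we see that, up to negligible terms, $\langle fu,D\phi\rangle$ equals $T_1+T_2$, where
\begin{align*}
T_1&=-\sum_{\{x,y\}}\int_{F_{xy}}\big(c(\nu)[u],r\big),\\
T_2&=-\frac12\sum_{\{x,y\}}\int_{F_{xy}}\Big[\big(c(\nu)[u],v_x\big)-\big(c(\nu)u_x,[v]\big)\Big].
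\end{align*}
By \eqref{eq:links} and \eqref{eq:triangle}, for $p\in F_{xy}$,
\begin{equation}\label{eq:jump}
\big|[u](p)-P(p,x)\delta_{xy}u\big|\le C\kappa a\,d_{xy}|u(y)| ,
\end{equation}
and by Proposition~\ref{prop:weights},
\begin{equation}\label{eq:mass}
\sum_{\{x,y\}}A_{xy}d_{xy}\big(|u(x)|^2+|u(y)|^2\big)\le C\|u\|^2 .
\end{equation}
The same two bounds hold for $v$.

We first estimate $T_1$. From \eqref{eq:jump} and \eqref{eq:mass},
\[
\sum_{\{x,y\}}\frac1{d_{xy}}\int_{F_{xy}}|[u]|^2\le C\|u\|_1^2 .
\]
We have $\sum_x\int_{V_x}|r_x|^2=\|\phi-fg\phi\|^2$ and $|\nabla r_x|\le|\nabla\phi|+C\kappa a|v(x)|$. So \eqref{eq:trace} and Proposition~\ref{prop:g} give
\[
\sum_{\{x,y\}}d_{xy}\int_{F_{xy}}|r|^2\le C\sum_x\int_{V_x}\big(|r_x|^2+a^2|\nabla r_x|^2\big)\le Ca^2\|\phi\|_1^2 .
\]
By the Cauchy--Schwarz inequality, $T_1$ is negligible.

It remains to compare $T_2$ with \eqref{eq:Dform}. Since $c$ is parallel, \eqref{eq:normal} gives
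\[
|P(x,p)c(\nu)P(p,x)-c(e_{xy})|\le C\kappa a^2 .
\]
Transporting each integrand to $x$ and using \eqref{eq:jump}, we obtain
\begin{align*}
|T_2+\langle D_\Lambda u,v\rangle|\le{}&C\kappa a^2\sum_{\{x,y\}}A_{xy}\big(|\delta_{xy}u||v(x)|+|u(x)||\delta_{xy}v|\big)\\
&+C\kappa a\sum_{\{x,y\}}A_{xy}d_{xy}\big(|u(y)||v(x)|+|u(x)||v(y)|\big).
\end{align*}
By the Cauchy--Schwarz inequality, \eqref{eq:Wform} and \eqref{eq:mass}, this is at most
\[
C\kappa a^2\big(\|\nabla u\|\|v\|+\|u\|\|\nabla v\|\big)+C\kappa a\|u\|\|v\|\le Ca\|u\|_1\|v\|_1 ,
\]
which is negligible. \qed

\end{document}
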